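\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cR{\mathcal{R}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf The simultaneous Pell equations $x^2-ay^2=y^2-bz^2=1$}
\end{center}

Claude. Autonomous unpublished manuscript

\bigskip

\begin{abstract}
For given positive integers $a$ and $b$, let $N$ count the triples of positive integers $(x,y,z)$ with $x^2-ay^2=1$ and $y^2-bz^2=1$. Yuan conjectured that $N\le 1$, and Cipu and Mignotte proved that $N\le 2$. We prove that $N\le 1$ whenever $\max(a,b)$ exceeds an effectively computable absolute constant. Thus Yuan's conjecture holds for all but finitely many pairs $(a,b)$.
\end{abstract}

\section{Introduction}

Given positive integers $a$ and $b$, we write $N$ for the number of solutions of
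$$x^2-ay^2=1,\qquad y^2-bz^2=1 \eqno{(S)}$$
in positive integers $x$, $y$, $z$.

The theorems of Thue and Siegel show that $N$ is finite. Yuan conjectured that $N\le1$ (see \cite{Y1}, \cite{Y2}, and the discussions in \cite{CM} and \cite{HZ}). No smaller bound is possible, since $(t^2+1,t,1)$ solves (S) when $(a,b)=(t^2+2,t^2-1)$. For the companion system $x^2-az^2=y^2-bz^2=1$, which has two solutions for infinitely many $(a,b)$ and is not treated here, see \cite{Be} and \cite{BCMO}.

Bennett~\cite{Be} noted that his method gives $N\le3$. The best general bound has been the following.

\medskip
{\bf Theorem CM \cite{CM}} For all $a$ and $b$ we have $N\le2$.
\medskip

The bound $N\le1$ has been known in special cases. Yuan~\cite{Y1} proved it for $a=4t(t+1)$ and Cipu~\cite{Ci} for $a=4t^2-1$, which together give:

\medskip
{\bf Theorem YC \cite{Y1}, \cite{Ci}} If $a+1$ is a square, then $N\le1$.
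\medskip

More recently, Hilgart and Ziegler~\cite{HZ} showed (in our notation) that $N\le1$ when $b$ exceeds an effective bound depending on $a$, and verified that $N\le1$ when $a\le10^4$ and $b>a$.

Here $a$ and $b$ both vary. We show that $N\le1$ as soon as $\max(a,b)$ exceeds an effectively computable absolute constant (Theorem 3 in Section 4). We have not computed this constant, and we make no claim about the finitely many pairs below it.

Let $U_n$ and $V_n$ be the monic polynomials with integer coefficients defined by
$$U_n(t+t^{-1})={t^n-t^{-n}\over t-t^{-1}},\qquad V_n(t+t^{-1})=t^n+t^{-n}.$$
Two solutions of (S) lead to a solution in integers of
$$V_m(p)=p\,U_n(q),\qquad 3\le p<q,\qquad m,n\ge3\hbox{ odd}, \eqno{(C)}$$
in which $q$ is very much larger than $p$. Theorem 1 in Section 2 shows that $p$ is then bounded, and Theorem 2 in Section 3 bounds $n$ in terms of $p$.

The main outside tools are Roth's lemma~\cite{BG} for Theorem 1, a zero estimate of Philippon~\cite{Ph} for Theorem 2, and results of Baker~\cite{Ba} and of Baker and W\"ustholz~\cite{BW} for Theorem 3.

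\section{Equation (C) with $p$ large and $n$ unrestricted}

\begin{Theorem} %1
There is an effectively computable absolute constant $C_1$ such that {\rm (C)} has no solution with $p>C_1$ and $q>p^{C_1}$.
\end{Theorem}

We first fix notation for the rest of the paper. We write $h$ for the absolute logarithmic height. Given a solution of (C), define $\beta>\alpha>1$ by $p=\alpha+\alpha^{-1}$ and $q=\beta+\beta^{-1}$, and put
$$w=U_n(q)=V_m(p)/p,\qquad \Delta=\sqrt{q^2-4}.$$
Since $\Delta>p$, we have
$$\beta^{n-1}<w<\alpha^{m-1},\qquad \alpha^m<pw<\beta^n. \eqno{(1)}$$
In particular $m>n$. Also, at the $n$ points $2\cos((j+\frac12)\pi/n)$, $0\le j<n$, the polynomial $U_n$ takes values of alternating sign and of absolute value at least 1. Therefore
$$p^2U_n(Y)^2-4\hbox{ has $2n-2$ simple zeros, all in the interval $(-2,2)$.} \eqno{(2)}$$

Two lemmas precede the proof of Theorem 1. The {\it index} of a nonzero polynomial $Q(X_1,\dots,X_r)$ at a point, with respect to $(D_1,\dots,D_r)$, is the least value of $\sum\tau_i/D_i$ for which the derivative of $Q$ of order $(\tau_1,\dots,\tau_r)$ does not vanish there.

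\begin{Lemma} %1
{\rm (Roth's lemma, as in \cite[Lemma 6.3.7]{BG})}
Let $Q\ne0$ have algebraic coefficients and degree at most $D_i$ in $X_i$, where $D_i\ge1$. Let $x_1,\dots,x_r$ be algebraic and let $0<\sigma\le1/2$. If $D_{i+1}\le\sigma D_i$ for $i<r$ and
$$\min_i D_i\,h(x_i)\ge\sigma^{-1}(h(Q)+4rD_1),$$
then the index of $Q$ at $(x_1,\dots,x_r)$ is at most $2r\sigma^{1/2^{r-1}}$.
\end{Lemma}

The next lemma is a form of Runge's method in several variables. Related forms of that method are due to Bombieri~\cite{Bo} and Levin~\cite{Lev}. Here the variables have very different sizes, so that Lemma 1 can supply the nonvanishing.

We use multi-indices, so that $X^{e}=X_1^{e_1}\cdots X_r^{e_r}$. For positive integers $g=(g_1,\dots,g_r)$, let $\cR(g)$ be the ring of Laurent series $\sum_e c_eX^{-e}$ such that the $e_i$ are bounded below, the series converges absolutely when $|X_i|\ge g_i$ for all $i$, and the numbers $c_eg^e$ are rational with a common denominator.

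\begin{Lemma} %2
Let $r$, $s$, $k$, $K$ be positive integers with $s/k>r^r/r!$. There is an effectively computable $\eta$, depending only on these four numbers, with $0<\eta<1/(K+2)$ and with the following property. Put $x_0=2$, and let $x_1,\dots,x_r$ be positive integers with
$$\log x_{i-1}\le\eta\log x_i\qquad(1\le i\le r). \eqno{(3)}$$
Then no functions $f_1,\dots,f_s$ of $X=(X_1,\dots,X_r)$ satisfy all of the following.

{\rm (i)} There are positive integers $g_i\le x_{i-1}^K$ and real numbers $\omega_1,\dots,\omega_k$ such that every $f_l$ lies in $\omega_1\cR(g)+\dots+\omega_k\cR(g)$.

{\rm (ii)} There are positive integers $h_i\le x_i^K$ such that the Taylor series of every $f_l(x_1+h_1T_1,\dots,x_r+h_rT_r)$ lies in $\Z[[T_1,\dots,T_r]]$.

{\rm (iii)} The $f_l$ are integral over $\Q[X]$ and linearly independent over $\Q(X)$, and they generate an extension of $\Q(X)$ of degree at most $K$.
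\end{Lemma}

\begin{proof}
Suppose such functions exist. Fix $\gamma>0$ with $k(r+\gamma)^r/r!<s$. The constants $\gamma,c_1,c_2,c_3$ are effective and depend only on $r,s,k,K$. We let a parameter $D$ tend to infinity; terms $O(1)$ and $o(D)$ may depend on the $x_i$ and $f_l$. Put $L_i=\log x_i$ and $d_i=\lfloor D/L_i\rfloor$, and consider
$$F=\sum_{l=1}^sP_lf_l=X^d\sum_eF_eX^{-e},$$
where $P_l\in\Z[X]$ has degree at most $d_i$ in $X_i$. Only indices with $e_i\ge-O(1)$ occur. We require that
$$F_e=0\quad\hbox{whenever}\quad\sum e_iL_i<(r+\gamma)D. \eqno{(4)}$$

Write $f_l=\sum_j\omega_jf_{lj}$ with $f_{lj}\in\cR(g)$. It suffices to impose (4) on each of the $k$ series $\sum_lP_lf_{lj}$. This is a linear system in the coefficients of the $P_l$. The numbers of unknowns and of equations are asymptotic to
$${sD^r\over L_1\cdots L_r}\qquad\hbox{and}\qquad{k(r+\gamma)^rD^r\over r!\,L_1\cdots L_r}.$$
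The coefficient of $X^{-e}$ in $f_{lj}$ has absolute value $O(1)g^e$. So, after multiplication by $g^e$ and a fixed integer, an equation with index $e$ has integer coefficients of absolute value $O(1)g^{2e}$. By (3), $\log g_i\le K\eta L_i$, so these coefficients are at most $\exp(2K(r+\gamma)\eta D+O(1))$. Siegel's lemma now gives $P_1,\dots,P_s$, not all zero, satisfying (4), with coefficients at most $\exp(c_1\eta D+o(D))$ in absolute value. Then
$$|F_e|\le g^e\exp(c_1\eta D+o(D))\qquad\hbox{for all }e.$$

On the polydisc $|X_i-x_i|\le1$ we have, by (3),
$$|X^d|\le\exp((1+\eta)rD),\qquad |g_i/X_i|\le{\textstyle\frac12}\,x_i^{-1+(K+2)\eta}.$$
Summing over the indices not excluded by (4), we find on this polydisc
$$\log|F|\le c_1\eta D+(1+\eta)rD-(1-(K+2)\eta)(r+\gamma)D+o(D).$$
This is at most $-\gamma D/2$ when $\eta$ is small and $D$ is large. By Cauchy's inequality, every Taylor coefficient of $F$ at $x=(x_1,\dots,x_r)$ is at most $\exp(-\gamma D/2)$ in absolute value. By (ii), the coefficient of order $\tau$ is rational with denominator at most $\exp(K\sum\tau_iL_i)$. It therefore vanishes when
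$$\sum\tau_iL_i\le\gamma D/(3K). \eqno{(5)}$$

By (iii), $F\ne0$. Let $Q\ne0$ be the norm of $F$ from $\Q(X,f_1,\dots,f_s)$ to $\Q(X)$. The characteristic polynomial of $F$ has its coefficients in $\Q[X]$. Hence $Q\in\Q[X]$, and $Q$ is the product of $F$ and an element of $\Q[X][F]$. So the derivatives of $Q$ at $x$ also vanish in the range (5). With respect to $D_i=2Kd_i$, the index of $Q$ at $x$ is thus at least $\gamma/(6K^2)$.

On the other hand, $Q$ is the value at $(P_1,\dots,P_s)$ of a form of degree at most $K$ whose coefficients lie in $\Q[X]$ and do not depend on $D$. For large $D$, therefore, $Q$ has degree at most $D_i$ in $X_i$, and $h(Q)\le c_2\eta D$. Moreover
$$D_{i+1}\le2\eta D_i,\qquad D_iL_i\ge KD,\qquad D_1\le2K\eta D/\log2.$$
Lemma 1 applies with $\sigma=c_3\eta$. For small $\eta$ it gives an index less than $\gamma/(6K^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
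Suppose (C) has a solution with $p>C_1$ and $q>p^{C_1}$. For odd $j$ we have the identity
$$(X\pm2)(V_j(X)\pm2)=\big(V_{(j+1)/2}(X)\pm V_{(j-1)/2}(X)\big)^2.$$
Here and below, the signs in a formula agree. Put $v=V_n(q)$. Then $v^2=\Delta^2w^2+4$, and
$$(p\pm2)(pw\pm2)\ \hbox{ and }\ (q+2)(v+2)\ \hbox{ are squares of integers.} \eqno{(6)}$$
We will repeatedly use the fact that
$$\sqrt{1+4t}\in1+2t\,\Z[[t]]. \eqno{(7)}$$

{\it Case 1: $n\ge n_0$}, where $n_0$ is an absolute constant. We apply Lemma 2 with $r=3$, $s=16$, $k=2$, $K=16$ and $(x_1,x_2,x_3)=(p,q,w)$, noting that $16/2>27/6$. By (1), $w>q^{(n-1)/2}$, so (3) holds when $n_0$ and $C_1$ are large enough. Call the variables $X,Y,W$, and put
$$\phi_1=\Delta^{-1}\sqrt{Y^2-4},\qquad\phi_2=\sqrt{\Delta^2W^2+4},$$
$$\phi_\pm=\sqrt{X(X\pm2)(W\pm2/p)(Y+2)(\phi_2+2)\phi_1},$$
with the branches that are positive for large positive $X,Y,W$. In these formulas $p$ and $\Delta$ are constants. Let $f_1,\dots,f_{16}$ be the products of the subsets of $\{\phi_1,\phi_2,\phi_+,\phi_-\}$.

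To check (i), put $\xi=1/(\Delta W)$. Then $\phi_1=\Delta^{-1}Y(1-4/Y^2)^{1/2}$, $\phi_2=\Delta W(1+4\xi^2)^{1/2}$, and
$${\phi_\pm\over XYW}=\Big(1\pm{2\over X}\Big)^{1\over2}\Big(1\pm{2\over pW}\Big)^{1\over2}\Big(1+{2\over Y}\Big)^{1\over2}\Big(1-{4\over Y^2}\Big)^{1\over4}\Big(\sqrt{1+4\xi^2}+2\xi\Big)^{1\over2}.$$
Each radical is a fixed power series $\psi(t)$ evaluated at one of $1/X$, $1/Y$, $1/(pW)$, $\xi$. Each $\psi$ converges for $|t|<1/2$, and $\psi(16t)\in\Z[[t]]$ by (7). Since $\Delta^2$ is an integer, all the $f_l$ lie in the ring $\cR(g)+\Delta\cR(g)$ with $g=(16,16,16p\Delta^2)$. This gives (i).

To check (ii), take
$$h_1=4p(p^2-4),\qquad h_2=16\Delta^2,\qquad h_3=16v^2(v+2)(p^2w^2-4).$$
These satisfy $h_i\le x_i^{16}$, since $p<q<w$ and $v<w^2$. Substitute $(X,Y,W)=(p+h_1T_1,q+h_2T_2,w+h_3T_3)$, and let $I$ be the ideal $(T_1,T_2,T_3)$ of $\Z[[T_1,T_2,T_3]]$. By (7), $\phi_1\in1+8I$ and $\phi_2\in v+8(v+2)I$. So each of the six factors of $\phi_\pm^2$, divided by its constant term, lies in $1+4I$. The constant term of $\phi_\pm^2$ is $(p\pm2)(pw\pm2)(q+2)(v+2)$, which is a square by (6). By (7) again, $\phi_\pm$ has integer coefficients. This gives (ii).

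The four functions $\phi$ are integral over $\Q[X,Y,W]$. The field $E=\Q(Y,W,\phi_1,\phi_2)$ has degree 4 over $\Q(Y,W)$. As elements of $E[X]$, each of $\phi_+^2$, $\phi_-^2$, $\phi_+^2\phi_-^2$ has a simple zero at $X=2$ or $X=-2$, so none is a square in $E(X)$. Hence the $f_l$ form a basis of an extension of $\Q(X,Y,W)$ of degree 16. This gives (iii), contradicting Lemma 2.

{\it Case 2: $n<n_0$.} We apply Lemma 2 with $r=2$, $s=3$, $k=1$, $K=2n_0+4$ and $(x_1,x_2)=(p,q)$, increasing $C_1$ so that (3) holds. The three functions are $1$, $\chi_+$, $\chi_-$, where
$$\chi_\pm=\sqrt{X(X\pm2)(U_n(Y)\pm2/p)}.$$
As $U_n$ is monic of even degree, (2) and (7) show that $\chi_\pm\in\cR(4,4p)$, which gives (i). By (6), $\chi_\pm(p,q)$ is an integer, so (ii) follows as before, with $h_1=4p(p^2-4)$ and $h_2=4(p^2w^2-4)<q^{2n+1}$. The simple zeros at $X=\pm2$ again give (iii), and again Lemma 2 is contradicted.
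\end{proof}

\section{Equation (C) with $n$ large and $p$ unrestricted}

\begin{Theorem} %2
There is an effectively computable absolute constant $C_2$ such that every solution of {\rm (C)} with $\log\beta\ge n^{1/3}$ satisfies $n<C_2(\log p)^{500}$.
\end{Theorem}

Put
$$\Lambda=(n-1)\log\beta-\log(1-\beta^{-2})-m\log\alpha+\log p. \eqno{(8)}$$
By (C), $\Lambda=\log(1+\alpha^{-2m})-\log(1-\beta^{-2n})$, so (1) gives
$$0<\Lambda<\min\big(\beta^{-2(n-1)},\,3\alpha^{-2m}\big). \eqno{(9)}$$
Two of the numbers in (8) have height of order $\log\beta$, so the usual lower bounds for $\Lambda$ do not bound $n$. We will use the fact that one of the two is very close to 1. Shorey~\cite{Sh} observed that there is a gain when all the numbers are close to 1; in Lemma 4 only one of them is. Its proof uses Schneider's method with Laurent's interpolation determinants and Fel'dman's binomial polynomials (see \cite{LMN} and \cite{W}).

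\begin{Lemma} %3
{\rm (Philippon~\cite[Th\'eor\`eme 2.1]{Ph})}
Let $k\le2$, and let $e_0,\dots,e_k$ be the standard basis of $\C^{k+1}$. Let $\Sigma\subset\C^{k+1}$ be a finite set containing $0$. Suppose a nonzero polynomial of degree at most $D_i$ in $Z_i$, where $D_i\ge1$, vanishes on $\Sigma+\Sigma+\Sigma$. Then there is a vector subspace $V\ne\C^{k+1}$ such that
$${\rm card}\big((\Sigma+V)/V\big)\le c\prod_{i\in J}D_i$$
whenever the $e_i$ with $i\in J$ form a basis of $\C^{k+1}/V$. Here $c$ is an effective absolute constant.
\end{Lemma}

\begin{proof}
This is the cited theorem for the group $\mathbb{G}_a^{k+1}\subset(\mathbb{P}^1)^{k+1}$, without multiplicities. The connected algebraic subgroups are the vector subspaces. The multihomogeneous degree of the whole group is $(k+1)!\prod D_i$. That of $V$ is at least $\prod_{i\notin J}D_i$, because the coordinates $Z_i$ with $i\notin J$ are independent on $V$.
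\end{proof}

\begin{Lemma} %4
Let $k\in\{1,2\}$. Let $L$, $H$, $B$ be integers such that $L$ exceeds an effective absolute constant and
$$H\ge L^{10},\qquad L^{14}\le B\le\exp(L^{1/5}).$$
Let $\theta,\gamma_0,\dots,\gamma_k$ be positive elements of a real number field of degree at most $4$, with $\gamma_1\ne1$ and
$$h(\theta)\le LH,\quad h(\gamma_0)\le LH,\quad|\log\gamma_0|\le e^{-H},\quad h(\gamma_i)\le L\ \ (1\le i\le k).$$
Let $b_0,\dots,b_k$ be integers in $[0,B]$ with $1\le b_0\le L$ and $b_k=1$. Suppose that
$$\Omega=B\log\theta-\sum_{i=0}^kb_i\log\gamma_i\qquad\hbox{satisfies}\qquad|\Omega|\le\exp(-L^{13}H).$$
Then $k=2$, and $B\mid ub_1+v$ for some integers $u,v$ with $1\le u\le L^8$ and $|v|\le L^{12}$.
\end{Lemma}

\begin{proof}
Put $R=R_0=L^{10}$, and $R_i=RH$ for $1\le i\le k$. Also put
$$K_i=L^2R_i,\qquad K=L^{12}H,\qquad S=\lfloor L^{1/4}\rfloor K,\qquad\Phi=B^{4K}.$$
We form a matrix whose rows are indexed by $(\kappa_0,\dots,\kappa_k,l)$ with $0\le\kappa_i<K_i$ and $0\le l<L$, and whose columns are indexed by $(\lambda_0,\dots,\lambda_k,\mu)$ with $0\le\lambda_i<4R_i$ and $0\le\mu<4R$. The entries are
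$$\prod_{i=0}^k\binom{B\lambda_i+\mu b_i}{\kappa_i}\cdot\big(\theta^\mu\gamma_0^{\lambda_0}\cdots\gamma_k^{\lambda_k}\big)^l. \eqno{(10)}$$
There are $M=LK^{k+1}/H$ rows. We first show that they are linearly dependent.

The entry (10) equals $\varphi(B\lambda+\mu b)\exp(l\mu\Omega/B)$, where
$$\varphi(Z)=\prod_{i=0}^k\binom{Z_i}{\kappa_i}\cdot\exp\Big({l\over B}\sum_{i=0}^kZ_i\log\gamma_i\Big)$$
depends only on the row. The points $Z=B\lambda+\mu b$ satisfy $|Z_i|\le\rho_i$, where $\rho_i=8BR_i$. Consider the larger polydisc
$$|Z_0|\le2e^H\rho_0,\qquad|Z_i|\le2e\rho_i\quad(1\le i\le k).$$
We have $|\binom{Z_i}{\kappa_i}|\le(e(|Z_i|+K_i)/K_i)^{K_i}$ and $HK_0=K$, so on this polydisc the product of the binomial coefficients is at most $B^{3K}e^K$ in absolute value. Since $|\log\gamma_0|\le e^{-H}$, and $|\log\gamma_i|\le4L$ for $i\ge1$, the exponential factor is at most $e^{400K}$. Thus $|\varphi|\le\Phi$ there.

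By Cauchy's inequality, when $|Z_i|\le\rho_i$ the term of order $(j_0,\dots,j_k)$ in the Taylor series of $\varphi$ at 0 has absolute value at most
$$\Phi\,2^{-(j_0+\dots+j_k)}\exp(-Hj_0-j_1-\dots-j_k).$$
Keep the terms with $Hj_0+j_1+\dots+j_k<S$. They involve at most $S^{k+1}/H\le M/2$ monomials, and the other terms have sum at most $8\Phi e^{-S}$. Also $|\exp(l\mu\Omega/B)-1|\le2e^{-S}$. So our matrix is the sum of a matrix of rank at most $M/2$, with entries at most $8\Phi$, and a matrix with entries at most $10\Phi e^{-S}$. Expanding by rows, we find that every $M\times M$ minor $\delta$ satisfies
$$|\delta|\le2^MM!\,(10\Phi)^Me^{-SM/2}\le\Phi^{2M}e^{-SM/2}. \eqno{(11)}$$

By (10), $\delta$ is a polynomial in $\theta,\gamma_0,\dots,\gamma_k$ with integer coefficients, whose absolute values have sum at most $M!\,\Phi^M\le\Phi^{2M}$. For each of these numbers, its height times the corresponding partial degree is at most $4MK$. If $\delta\ne0$, Liouville's inequality \cite[Proposition 3.14]{W} gives
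$$\log|\delta|\ge-6M\log\Phi-64MK\ge-7M\log\Phi.$$
With (11), this yields $S\le18\log\Phi\le72KL^{1/5}$, which is false for large $L$. So all the minors vanish, and the rows are dependent.

Hence there are a nonempty set $\mathcal L\subset\{0,\dots,L-1\}$ and nonzero polynomials $P_l$, of degree less than $K_i$ in $Z_i$, such that
$$\sum_{l\in\mathcal L}P_l(B\lambda+\mu b)\big(\theta^\mu\gamma_0^{\lambda_0}\cdots\gamma_k^{\lambda_k}\big)^l=0 \eqno{(12)}$$
for every column $(\lambda,\mu)$. We eliminate the exponentials in the manner of the zero lemma of \cite{LMN}. Put
$$G(Z)=\det\big(P_l(Z+jBe_1)\,\gamma_1^{jl}\big)_{0\le j<|\mathcal L|,\ l\in\mathcal L}.$$
The top homogeneous part of $G$ is the product of those of the $P_l$, times a Vandermonde determinant in the distinct numbers $\gamma_1^l$. So $G\ne0$. Its degree in $Z_i$ is at most $L^3R_i$. Using (12) with $\lambda_1+j$ in place of $\lambda_1$, we see that $G$ vanishes on $\Sigma+\Sigma+\Sigma$, where
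$$\Sigma=\{B\lambda+\mu b:\ 0\le\lambda_i<R_i,\ 0\le\mu<R\}.$$
Let $V$ be given by Lemma 3, and let $\nu$ be the number of classes of $\Sigma$ modulo $V$. For every set $J$ as in that lemma,
$$\nu\le cL^{3|J|}\prod_{i\in J}R_i<L^{10}\prod_{i\in J}R_i. \eqno{(13)}$$

Suppose that $V$ lies in one of the hyperplanes $Z_0=0$, $Z_k=0$. Since $b_0R<B$ and $b_kR<B$, the class of $B\lambda+\mu b$ modulo $V$ then determines $\mu$. Taking $\lambda$ supported on $J$, we get $\nu\ge R\prod_{i\in J}R_i$, contrary to (13). So $V$ lies in neither hyperplane. In particular $e_1,\dots,e_k$ span $\C^{k+1}/V$, and therefore $\nu\ge(RH)^{|J|}$.

If $e_0\notin V$, we may choose $J$ containing 0, and (13) gives $H<L^{10}$, which is false. So $e_0\in V$. As $V$ does not lie in $Z_k=0$, we must have $k=2$ and $V=\{Z_1+\tau Z_2=0\}$ for some $\tau\in\C$.

By the first inequality in (13), with $J=\{1\}$, the expression
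$$\lambda_1+\tau\lambda_2+\mu(b_1+\tau)/B\qquad(0\le\lambda_1,\lambda_2<RH,\ \ 0\le\mu<R)$$
takes at most $L^4RH$ values. Every class modulo $\Z$ that occurs contains at least $RH$ of these values, so at most $L^4$ classes occur. By the box principle there are positive integers $u_1,u_2\le L^4$ with $u_1\tau\in\Z$ and $u_2(b_1+\tau)\in B\Z$. If $\tau\ne0$, the same argument modulo $\tau\Z$ shows that $\tau\Z$ contains a positive integer at most $L^4$. So in any case $|\tau|\le L^4$. We take $u=u_1u_2$ and $v=u\tau$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose that $n\ge C_2(\log p)^{500}$, with $C_2$ large. Put
$$B=n-1,\qquad L=\lfloor B^{1/500}\rfloor,\qquad H=\lceil\log\beta\rceil.$$
Then $L$ is large, and
$$L\ge\log p,\qquad H\ge L^{140},\qquad L^{196}\le B\le\exp(L^{1/5}). \eqno{(14)}$$
Write $m=jB+b_1$ with $0\le b_1<B$. In the field $\Q(\alpha,\beta)$ take
$$\theta=\beta\alpha^{-j},\quad\gamma_0=1-\beta^{-2},\quad\gamma_1=\alpha,\quad\gamma_2=1/p,\quad b_0=b_2=1.$$
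By (1), $j\log\alpha\le(n/B)\log\beta$, so $h(\theta)\le2H$. Also $h(\gamma_0)\le2H$ and $|\log\gamma_0|\le2\beta^{-2}\le e^{-H}$. By (8) and (9), $\Omega=\Lambda$ and $0<\Lambda<e^{-BH}$. Lemma 4, with $k=2$, gives integers $u,v,t$ with
$$ub_1+v=tB,\qquad1\le u\le L^8,\qquad|v|\le L^{12},\qquad|t|\le u+1.$$
Then
$$u\Lambda=B\log(\theta^u\alpha^{-t})-u\log\gamma_0-\log(\alpha^{-v}p^{-u}). \eqno{(15)}$$
Here $\alpha^{-v}p^{-u}\ne1$, because $\alpha$ is a unit and $p$ is not. Moreover
$$h(\alpha^{-v}p^{-u})\le L^{14},\qquad h(\theta^u\alpha^{-t})\le L^{14}H,\qquad u\Lambda\le\exp(-L^{182}H).$$
By (14), the form (15) satisfies the hypotheses of Lemma 4 with $k=1$ and with $L^{14}$ in place of $L$. That lemma excludes $k=1$, so we have a contradiction.
\end{proof}

\section{Equations (S) with $a$ and $b$ unrestricted}

\begin{Theorem} %3
There is an effectively computable absolute constant $C$ such that, if $a$ and $b$ are positive integers with $\max(a,b)>C$, then {\rm (S)} has at most one solution in positive integers.
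\end{Theorem}

The divisibility and congruence arguments in the next lemma are standard in this subject (compare \cite{Y1}, \cite{Y2}, \cite{CM}).

\begin{Lemma} %5
Suppose $N\ge2$, and let $(x,y,z)$ be the solution of {\rm (S)} with $y$ least. Then {\rm (C)} has a solution with $p=2y$ and $q=2x$, and this solution satisfies $\Delta^2=ap^2$ and $p^2<2m$.
\end{Lemma}

\begin{proof}
Neither $a$ nor $b$ is a square, and by Theorem YC neither is $a+1$. Let $x_0+y_0\sqrt a$ and $t_0+z_0\sqrt b$ be the fundamental solutions of the two Pell equations; then $y_0\ge2$. Let $y'>y$ belong to a second solution of (S). For suitable positive indices,
$$y=y_0U_j(2x_0),\quad y'=y_0U_{j'}(2x_0),\quad2y=V_k(2t_0),\quad2y'=V_{k'}(2t_0).$$
In a Lucas sequence $\gcd(U_j,U_{j'})=U_{\gcd(j,j')}$. Also, $\gcd(V_k,V_{k'})$ equals $V_{\gcd(k,k')}$ if $k$ and $k'$ contain the same power of 2, and is at most 2 otherwise~\cite{McD}. Since $\gcd(2y,2y')\ge2y_0\ge4$, the first alternative holds. So $\gcd(y,y')$ itself belongs to a solution of (S), and must equal $y$. Thus $n=j'/j$ and $m=k'/k$ are integers greater than 1, and $m$ is odd. With $p=2y$ and $q=2x$ we have $4\le p<q$, $\Delta^2=ap^2$, and
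$$w=y'/y=U_n(q)=V_m(p)/p.$$

For odd $m$, $V_m(X)/X$ is an even polynomial with constant term $\pm m$. So $w\equiv\pm m\bmod p^2$, and in particular $w$ is odd. If $n$ were even, the even number $q$ would divide $w$. So $n$ is odd, and
$$w=n+\sum_{i=1}^{(n-1)/2}(\beta^i-\beta^{-i})^2=n+\Delta^2\sum_{i=1}^{(n-1)/2}U_i(q)^2\equiv n\bmod p^2.$$
Hence $p^2$ divides $m+n$ or $m-n$. Since $m>n$ by (1), we get $p^2<2m$.
\end{proof}

\begin{Lemma} %6
{\rm (Baker and W\"ustholz~\cite{BW})}
Let $\gamma_1,\gamma_2,\gamma_3$ be positive elements of a real number field of degree at most $4$, and let $A_i\ge\max(h(\gamma_i),1)$. Let $b_1,b_2,b_3$ be integers of absolute value at most $B$, where $B\ge3$. If $\Omega=\sum b_i\log\gamma_i\ne0$, then $\log|\Omega|>-cA_1A_2A_3\log B$, with an effective absolute constant $c$.
\end{Lemma}

\begin{Lemma} %7
{\rm (Baker~\cite{Ba})}
If $f\in\Z[Y]$ has at least three simple zeros, then the integers $q$ for which $f(q)$ is a square are bounded effectively in terms of $f$.
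\end{Lemma}

\begin{proof}[Proof of Theorem 3]
Suppose $N\ge2$, and take $p,q,m,n$ from Lemma 5. Since $a<q^2$ and $b<p^2<q^2$, it suffices to bound $q$. By (1), $q<w<p^m<(2m)^{m/2}$. So we may assume that $m$ exceeds any given effective absolute constant.

As $\beta(1-\beta^{-2})=\Delta=p\sqrt a$, (8) becomes
$$2\Lambda=2n\log\beta-2m\log\alpha-\log a,$$
where $a<\beta^2$ and $\alpha>e$. By (9) and Lemma 6,
$$2m\log\alpha-\log6<2c\,(\log\alpha)(\log\beta)^2\log(2m).$$
Since $m$ is large, it follows that
$$\log q>\log\beta\ge m^{1/3}>n^{1/3}. \eqno{(16)}$$
Together with $p^2<2m$, this gives $q>p^{C_1}$. By Theorem 1, therefore, $p\le C_1$. By (16) and Theorem 2, $n<C_2(\log C_1)^{500}$.

Only finitely many pairs $(p,n)$ remain. For each of them, (C) gives
$$(p^2-4)\big(p^2U_n(q)^2-4\big)=(p^2-4)\big(V_m(p)^2-4\big)=\big((p^2-4)U_m(p)\big)^2.$$
By (2), the left side is a polynomial in $q$ with $2n-2\ge4$ simple zeros. Lemma 7 now bounds $q$ effectively.
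\end{proof}

\end{document}
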